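\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,textwidth=158mm,textheight=235mm,centering]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbf H}
\newcommand{\Res}{\mathcal R}
\newcommand{\EE}{\mathcal E}
\newcommand{\mm}{\mathfrak m}
\newcommand{\dd}{\,d}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\one}{\mathbf 1}
\allowdisplaybreaks[2]
\title[$L^2$ curvature bounds and multiplicity one]{Singularities of Mean Curvature Flow under $L^2$ Curvature Bounds: Multiplicity One}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider a smooth mean curvature flow of closed embedded hypersurfaces in $\R^{n+1}$. We prove that tangent flows at the first singular time have multiplicity one unless $|A|^2$ concentrates along the normalized flow by at least an absolute amount. Hence a scale-invariant spacetime $L^p$ bound on $A$ suffices for any $p>2$. In $\R^4$ such a bound suffices for $p=2$, with no smallness. For hypersurfaces invariant under $\SO(a_1)\times\SO(a_2)\times\SO(a_3)$, where $a_1+a_2+a_3=n+1$, no curvature assumption is needed.
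\end{abstract}
\maketitle

\section{Introduction}

Let $M_t=F(M,t)\subset\R^{n+1}$, $n\ge2$, be closed embedded hypersurfaces evolving by $\partial_tF=\HH$ up to a first singular time $T$. Write $A$ for the second fundamental form and $\mu_t$ for the area measure. Given $x_0\in\R^{n+1}$, set
\[
 M^s_t=e^{s/2}\big(M_{T+e^{-s}t}-x_0\big)\quad(t<0),\qquad \widehat M_s=M^s_{-1}.
\]
The tangent flows at $(x_0,T)$ are the subsequential Brakke limits of $M^s$ as $s\to\infty$. They are self-similar, and their slices are integral varifolds \cite{Huisken,Ilmanen}. We say that a tangent flow has \emph{multiplicity one} if these varifolds have density one almost everywhere. No regularity of the support is presupposed.

Ilmanen \cite{Ilmanen} conjectured multiplicity one for surfaces in $\R^3$. After work of Li and Wang \cite{LW}, this was proved by Bamler and Kleiner \cite{BK}. Sun, Wang and Xue \cite{SWX} recently found a second proof at the first singular time. Both proofs depend on the Gauss--Bonnet theorem. For $n\ge3$ the statement is known for mean convex flows \cite{White03} and for Type~I singularities (see \cite{Mantegazza}). Han and Wang \cite{HW1,HW2} proved it for $n\ge3$ under the assumption
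\begin{equation}\label{eq:total}
 \sup_{t<T}\int_{M_t}|A|^n\dd\mu_t<\infty .
\end{equation}
They also showed that \eqref{eq:total} forces every singularity model to be smooth and closed. Thus it excludes even a neckpinch.

We lower the exponent from $n$ to $2$. Let $d\gamma=(4\pi)^{-n/2}e^{-|x|^2/4}\dd\mu$ be the Gaussian measure of $\widehat M_s$, and define the \emph{curvature concentration} at $x_0$ by
\[
 \EE_R=\lim_{K\to\infty}\limsup_{s\to\infty}\int_s^{s+1}\!\!\int_{\widehat M_u\cap B_R\cap\{|A|>K\}}|A|^2\dd\gamma\,du,
 \qquad \EE=\sup_{R>0}\EE_R .
\]

\begin{theorem}\label{thm:main}
Every tangent flow at $(x_0,T)$ has multiplicity one in each of the following cases:
\begin{enumerate}
\item[(i)] $n\ge2$ and $\EE<10^{-5}$;
\item[(ii)] $n=3$ and $\EE_R<\infty$ for every $R$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:main}
Every tangent flow at $(x_0,T)$ has multiplicity one if either of the following holds.
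\begin{enumerate}
\item[(a)] There is $p>2$, or $p=2$ when $n=3$, such that for every $R$
\[
 \limsup_{\tau\downarrow0}\ \tau^{(p-n-2)/2}\int_{T-2\tau}^{T-\tau}\int_{M_t\cap B_{R\sqrt\tau}(x_0)}|A|^p\dd\mu_t\,dt<\infty .
\]
\item[(b)] The scalar curvature of $M_t$ is at least $-C\big(|\HH|^2+(T-t)^{-1}\big)$ for some constant $C$.
\end{enumerate}
If all tangent flows at $(x_0,T)$ have smooth embedded support, then they all have multiplicity one if and only if $\EE=0$, and otherwise $\EE\ge10^{-5}$.
\end{corollary}

For $n\ge3$, condition \eqref{eq:total} implies (a) with $p=n$, so the corollary contains \cite[Theorem~1.1]{HW2}. Its last assertion shows that hypothesis (i) is also necessary when the supports are smooth. The bound (a) with $p=2$ is the one that Ilmanen \cite[Theorem~4]{Ilmanen} derived from Gauss--Bonnet for surfaces. For the following class of flows we need no curvature assumption.

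\begin{theorem}\label{thm:sym}
Let $\R^{n+1}=\R^{a_1}\times\R^{a_2}\times\R^{a_3}$ with $a_i\ge1$, and suppose that $M_0$ is invariant under $G=\SO(a_1)\times\SO(a_2)\times\SO(a_3)$. Then every tangent flow at the first singular time has multiplicity one.
\end{theorem}

This includes all $\SO(n-1)$-invariant hypersurfaces. The case $a_1=a_2=a_3=1$ is the theorem of Bamler and Kleiner at the first singular time. We do not prove the conjecture for arbitrary hypersurfaces of dimension $n\ge3$. What remains open is the case of unbounded $L^2$ curvature for $n=3$, and the case $\EE\ge10^{-5}$ for $n\ge4$.

The proofs rest on one pointwise inequality. Let $\nu$ be a unit normal and put
\begin{equation}\label{eq:Z}
 Z(x,y)=\frac{2\langle y-x,\nu(x)\rangle}{|y-x|^2+\langle y-x,\nu(x)\rangle^2},\qquad
 k_\pm(x)=\sup_{y\in M_t\setminus\{x\}}\pm Z(x,y),\qquad k=\max\{k_+,k_-\}.
\end{equation}
The functions $k_\pm$ measure the largest oblate ellipsoids of a fixed shape that touch $M_t$ at $x$ from the two sides. For $K>0$ let
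\[
 q_K=\max\{k_+,K\}+\max\{k_-,K\},\qquad
 V_K=44|A|^2\min\{1,50|A|/k\}\,\one_{\{|A|\ge K/25\}} .
\]

\begin{proposition}\label{prop:key}
On every smooth closed embedded mean curvature flow,
\[
 (\partial_t-\Delta)\log q_K+\tfrac14|\nabla\log q_K|^2\le V_K .
\]
Precisely, every spacetime point has a neighborhood with a smooth function $W\le q_K$ that equals $q_K$ at the point and satisfies this inequality there.
\end{proposition}

With balls in place of ellipsoids, $k_\pm$ are the functions studied by Andrews \cite{Andrews} and by Andrews, Langford and McCoy \cite{ALM}. Brendle \cite{Brendle15} found the gradient terms in their evolution. The introduction of \cite{HW2} sketches a use of the two tangent-ball radii under \eqref{eq:total}. We make two changes. First, the osculating sphere at the far pole of our ellipsoid is centered at $x$. So between nearly parallel sheets $1/k$ behaves like the separation function of \cite{BK}, and the reaction term $|A|^2$ disappears. Second, adding the two sides before taking the logarithm leaves a favorable gradient term.

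The gradient term turns $1-(2K/q_K)^\beta$ into a bounded subsolution, up to the error $\beta V_K$. Hypercontractivity then shows that a bound on $k$ outside a set of small Gaussian measure persists for a long normalized time, with a loss independent of that time. Rescaling more than compensates for this loss, and we iterate. An iteration over long time intervals, for a different quantity, also appears in \cite{SWX}.

Since the subsolution is bounded, sets of small heat capacity can be ignored. For Theorems~\ref{thm:main}(ii) and~\ref{thm:sym} we show that the set where $|A|$ is large and comparable to $k$ has small capacity. Following \cite{BK}, its non-static part is charged to the drop of Gaussian area. As in that paper, static necks of codimension two gain a logarithm. In $\R^4$ the remaining necks are isolated, and we count them using $H_1(M;\mathbb Z_2)$.

\subsection*{Organization of the paper}
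Section~\ref{sec:gauss} collects the Gaussian estimates. Section~\ref{sec:ell} proves Proposition~\ref{prop:key} and integrates it. Section~\ref{sec:proof} proves the theorems and the corollary.

\subsection*{Disclosure of AI use}
This paper was written by an AI model. It has not been refereed.

\section{Gaussian estimates and tangent flows}\label{sec:gauss}

\subsection{Notation and conventions}
Each slice is the boundary of a bounded open set, and we let $\nu$ point into that set. Put $S=-D\nu$, so that $\HH=(\tr S)\nu$ and $|A|=|S|$. With $\Box=\partial_t-\Delta$ we have
\[
 \Box F=0,\qquad \Box\nu=|A|^2\nu,\qquad \Box S=|A|^2S .
\]
An ambient function $\Phi(x,t)$ satisfies $\Box\Phi=\partial_t\Phi-\tr_{TM}D^2\Phi$. For $X=(x,t)$ write
\begin{gather*}
 P(X,r)=B_r(x)\times(t-r^2,t+r^2),\qquad P^-(X,r)=B_r(x)\times(t-r^2,t],\\
 \Theta_X(r)=(4\pi r^2)^{-n/2}\int_{M_{t-r^2}}e^{-|y-x|^2/4r^2}\dd\mu(y).
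\end{gather*}
By Huisken's formula \cite{Huisken}, $\Theta_X$ is nondecreasing, and the entropy of every slice is at most the entropy $E$ of $M_0$. Hence $\mu_t(B_r(x))\le C_nEr^n$, and Gaussian integrals have uniformly small tails. All hypersurfaces below have entropy at most $E$.

On the rescaled flow $M^s$ put
\[
 d\gamma_t=(-4\pi t)^{-n/2}e^{|x|^2/4t}\dd\mu_t,\qquad \Res=\HH-x^\perp/2t .
\]
On a normalized slice, $\gamma$ and $\Res$ are these quantities with $t=-1$. Huisken's formula reads
\begin{equation}\label{eq:huisken}
 \frac d{dt}\int f\dd\gamma_t=\int\big(\Box f-|\Res|^2f\big)\dd\gamma_t .
\end{equation}
Taking $f=1$ gives
\begin{equation}\label{eq:drop}
 \mathcal D(s):=\int_{-2}^0\int_{M^s_t}|\Res|^2\dd\gamma_t\,dt\longrightarrow0\qquad(s\to\infty).
\end{equation}

We use White's local regularity theorem \cite{White05} in the following form.

\begin{lemma}\label{lem:white}
There are $\varepsilon_1(n)\in(0,\frac12)$ and $c_1(n,E)\in(0,1)$ with this property. If $X=(x,t)$ lies on the flow and $\Theta_X(r)\le1+2\varepsilon_1$, then in $B_{c_1r}(x)$ the slice $M_t$ is a single graph over $T_xM_t$. After dilation by $1/r$, its $C^{2,1/2}$ norm is at most $1/c_1$.
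\end{lemma}

White assumes the density bound at all nearby centers and all smaller scales. This follows from monotonicity, because the Gaussian integrals over $M_{t-r^2}$ with centers in $P^-(X,cr)$ differ from $\Theta_X(r)$ by at most $C(n,E)c$.

\subsection{Hypercontractivity}
From now on $\ell\ge1$ is an integer and $\theta=e^{-\ell}$. The next lemma is Gross's argument \cite{Gross}, applied to Brendle's sharp form \cite{Brendle22} of Ecker's logarithmic Sobolev inequality \cite{Ecker}.

\begin{lemma}\label{lem:hyper}
If $u>0$ is smooth and $\Box u=0$ for $-1\le t\le-\theta$, then
$\|u\|_{L^{1+1/\theta}(\gamma_{-\theta})}\le\|u\|_{L^2(\gamma_{-1})}$.
\end{lemma}

\begin{proof}
Put $v=-\log(-t)$, $p=1+e^v$, $\varphi=u^p$ and $I=\int\varphi\dd\gamma$. We regard these as defined on the normalized slices. By \eqref{eq:huisken},
\[
 \frac{dI}{dv}=\frac{p-1}p\int\Big(\varphi\log\varphi-\frac{|\nabla\varphi|^2}\varphi\Big)d\gamma-\int\varphi|\Res|^2\dd\gamma .
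\]
By \cite[Corollary~2]{Brendle22}, every positive smooth $\varphi$ on a closed submanifold satisfies
\[
 \int\Big(\varphi\log\varphi-\frac{|\nabla\varphi|^2}\varphi-\varphi|\Res|^2\Big)d\gamma\le I\log I .
\]
Hence $dI/dv\le\frac{p-1}pI\log I$. This says that $p^{-1}\log I$ is nonincreasing.
\end{proof}

\subsection{Barriers}\label{subsec:barriers}
A \emph{barrier} is a continuous function $\psi$ from the spacetime track over $[-1,-\theta]$ to $[0,\infty]$ that is smooth, with $\Box\psi\ge0$, where it is finite. Its \emph{mass} is $\int\psi\dd\gamma_{-\theta}$. In the following examples $C=C(n,E,\theta)$.

The function $\psi_*=|x|^2+2n(t+1)$ satisfies $\Box\psi_*=0$. It is a barrier of mass at most $C$.

For $\iota>0$, choose a smooth nondecreasing function $\chi$ that vanishes for $t\le\iota^2/2$ and equals one for $t\ge\iota^2$. Put
\[
 \Gamma(x,t)=\chi(t)(4\pi t)^{-n/2}e^{-|x|^2/4t},
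\]
extended by zero to $t\le0$. Then $\Box\Gamma\ge|x^\perp|^2\Gamma/4t^2\ge0$ on every flow. So every spacetime translate of $\Gamma$ is a barrier, and its mass is at most $C$ by the entropy bound. In particular, for finitely many cylinders $P(X_i,\rho_i)$ with $X_i=(x_i,t_i)$ and $\rho_i\ge\iota$, the barrier
\begin{equation}\label{eq:cover}
 C_n\sum_i\rho_i^n\,\Gamma(x-x_i,\,t-t_i+2\rho_i^2)
\end{equation}
exceeds one on their union and has mass at most $C\sum_i\rho_i^n$. None of these constants depends on $\iota$.

\section{The ellipsoid curvature and its evolution}\label{sec:ell}

\subsection{Detection of multiple sheets}
When $y\to x$ in the unit direction $v$, the function $Z(x,y)$ tends to $\langle Sv,v\rangle$. Thus $Z$ extends continuously to the compactification of the set of pairs $x\ne y$ by the unit tangent bundle. It follows that $k_\pm$ are continuous in spacetime, and that each supremum in \eqref{eq:Z} is attained at a point or at a unit vector. Moreover $k>0$, $-k_-\le S\le k_+$, and
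\begin{equation}\label{eq:balls}
 |\langle y-x,\nu(x)\rangle|\le k(x)|y-x|^2\qquad(x,y\in M_t).
\end{equation}
Let $\mm(s,K)$ be the Gaussian measure of $\{k>K\}$ in $\widehat M_s$.

\begin{lemma}\label{lem:detect}
If $\lim_{K\to\infty}\limsup_{s\to\infty}\mm(s,K)=0$, then every tangent flow at $(x_0,T)$ has multiplicity one.
\end{lemma}

\begin{proof}
Let $x,y$ lie in the subset $\{k\le K\}$ of a slice, and put $a=1/2K$. By \eqref{eq:balls}, the balls $B_a(x+a\nu(x))$ and $B_a(y-a\nu(y))$ miss the slice. They lie on opposite sides of it, so they are disjoint. Hence $|\nu(x)+\nu(y)|\ge2-2K|x-y|$, which gives
\[
 \langle\nu(x),\nu(y)\rangle\ge1-4K|x-y| .
\]
Suppose that $10Kr<1$ and $x\in\{k\le K\}\cap B_r(p)$. Projection along $\nu(x)$ has Jacobian at least $1-8Kr$ on this set. It is also injective there, since two points $y\ne y'$ with the same image would satisfy $(1-8Kr)|y-y'|\le K|y-y'|^2$. Therefore
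\begin{equation}\label{eq:onesheet}
 \mu\big(\{k\le K\}\cap B_r(p)\big)\le(1-8Kr)^{-1}\omega_nr^n .
\end{equation}

Let the area measures of $\widehat M_{s_j}$ converge to the weight $\mu_\infty$ of the time $-1$ slice of a tangent flow. Along a subsequence, their restrictions to $\{k\le K\}$ converge to some $\sigma\le\mu_\infty$. By \eqref{eq:onesheet}, $\sigma$ has upper $n$-density at most one. So $d\sigma/d\mu_\infty\le\frac12$ almost everywhere on the set where $\mu_\infty$ has density at least two. The Gaussian measure of that set is then at most $2\limsup_s\mm(s,K)$. Let $K\to\infty$.
\end{proof}

\subsection{The two-point calculation}

\begin{lemma}\label{lem:oneside}
Fix a point $X$ of the track and let $a=\max\{k_+(X),K\}$. There is a smooth function $W\le\max\{k_+,K\}$ near $X$ with $W(X)=a$, and there are tangent vectors $\zeta,\omega$ at $X$, such that at $X$
\[
 \nabla W=(a-S)\zeta+\omega,\qquad
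 \Box W+\tfrac32P+8|\omega|^2/a\le44\,a|A|^2\,\one_{\{K<a<25|A|\}} .
\]
Here $P=\langle(a-S)\zeta,\zeta\rangle\ge0$.
\end{lemma}

\begin{proof}
If $a=K$, take $W=K$ and $\zeta=\omega=0$. Otherwise $a=k_+(X)>K$. Rescale so that $a=1$.

\emph{Case 1. The supremum is attained at a unit vector $v$.} Then $Sv=v$ and $|A|\ge1$. Let $e$ be a unit vector in $\mathcal V=\ker(1-S)$. Along the geodesic from $x$ in the direction $e$, at signed arclength $r$,
\[
 Z=1+\tfrac r3\langle(\nabla_eS)e,e\rangle+O(r^2).
\]
Since $Z\le1$, the linear term vanishes. By the Codazzi equation and polarization, $\nabla S$ vanishes on $\mathcal V\times\mathcal V\times\mathcal V$. So the vector $(\nabla_vS)v$ is orthogonal to $\mathcal V$, and it equals $(1-S)\zeta$ for some $\zeta\perp\mathcal V$.

Extend $v$ to a time-independent field $\tilde v$ with $\nabla_e\tilde v=\langle e,v\rangle\zeta$ at $X$ for all $e$. Put $W=\langle S\tilde v,\tilde v\rangle/|\tilde v|^2\le k_+$. At $X$ we have $\nabla W=(\nabla_vS)v=(1-S)\zeta$ and
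\[
 \Box W=|A|^2-4\langle(\nabla_vS)\zeta,v\rangle+2\langle(1-S)\zeta,\zeta\rangle=|A|^2-2P .
\]
This gives the claim with $\omega=0$.

\emph{Case 2. The supremum is attained at a point $y\ne x$.} Put
\[
 w=y-x,\qquad z=\langle w,\nu\rangle,\qquad Q=\tfrac12(|w|^2+z^2),
\]
so that $Z=z/Q$. At the maximum $Q=z$. Hence $0<z\le1$ and
\[
 w=\sigma e_1+z\nu,\qquad \sigma^2=2zu,\qquad u:=1-z,
\]
for an orthonormal basis $e_1,\dots,e_n$ of $T_xM$. Maximality in $y$ shows that $\sigma e_1+(2z-1)\nu$ is normal to the slice at $y$. This vector has length $1/m$, where
\[
 m=(1-\sigma^2)^{-1/2}\in[1,\sqrt2].
\]
Put $c=m(2z-1)$. Then $e_1'=ce_1-m\sigma\nu$, together with $e_i'=e_i$ for $i\ge2$, is an orthonormal basis of $T_yM$.

Let $J$ be the linear isometry $e_i\mapsto e_i'$. Let $Y=\exp_y\circ J\circ\exp_x^{-1}$, regarded as a time-independent map of labels. Substituting $Y$ for the second point makes $w$, $z$, $Q$ and $W=z/Q\le k_+$ smooth functions near $X$.

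Put $\xi=Se_1$ and $\xi_1=\langle\xi,e_1\rangle\le1$. At $X$ we have $\Box w=0$, $\nabla_1w=e_1'-e_1$, and $\nabla_iw=0$ for $i\ge2$. Consequently
\begin{align*}
 |\nabla w|^2&=2(1-c),&\nabla z&=-\sigma(me_1+\xi),&\nabla Q&=-\sigma\big((1+m)e_1+z\xi\big),\\
 \Box z&=z|A|^2-2(1-c)\xi_1,&\Box Q&=z\Box z-|\nabla w|^2-|\nabla z|^2 .
\end{align*}
Differentiating $WQ=z$ gives $z\nabla W=\sigma(e_1-u\xi)$ and
\begin{align*}
 z\Box W&=u\Box z+|\nabla w|^2+|\nabla z|^2+2\langle\nabla W,\nabla Q\rangle\\
 &=zu|A|^2-\big(4u+2(m-1)\big)(1-u\xi_1)+zu\big(2m^2+4(m-1)\xi_1+(2+4u)|\xi|^2\big).
\end{align*}
Set $\zeta=\sigma e_1/z$ and $\omega=\sigma\xi$. Then $\nabla W=(1-S)\zeta+\omega$ and $P=2u(1-\xi_1)/z$. Using $m-1=2zum^2/(m+1)$, we obtain
\[
 \Box W=-2P+u\Big(|A|^2+\frac{2m^2(m-1)}{m+1}+b\,\xi_1+(2+4u)|\xi|^2\Big),
\]
where $b=-4+4um^2/(m+1)+4(m-1)$. Since $1\le m\le\sqrt2$, the fraction in the bracket is less than $0.7$, and $|b|\le4$. Also $\frac12P\ge u(1-|A|)$ and $|\omega|^2\le2u|A|^2$. Therefore
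\[
 \Box W+\tfrac32P+8|\omega|^2\le u\big(-0.3+5|A|+23|A|^2\big).
\]
The bracket is negative if $|A|\le1/25$, and it is always at most $44|A|^2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
Apply Lemma~\ref{lem:oneside} to $\nu$ and to $-\nu$, and mark the results with $\pm$. Let $W=W_++W_-$ and $q=q_K(X)=a_++a_-$. The operators $B_\pm=a_\pm\mp S$ are nonnegative, and their sum is $q$ times the identity. For a unit vector $e$, the Cauchy--Schwarz inequality gives
\[
 \Big|\sum_\pm\langle B_\pm\zeta_\pm,e\rangle\Big|\le\sum_\pm P_\pm^{1/2}\langle B_\pm e,e\rangle^{1/2}\le q^{1/2}(P_++P_-)^{1/2}.
\]
Similarly $|\omega_++\omega_-|^2\le q\sum_\pm|\omega_\pm|^2/a_\pm$. From $|U+U'|^2\le\frac65|U|^2+6|U'|^2$ we get
\[
 \tfrac54|\nabla W|^2/q\le\sum_\pm\big(\tfrac32P_\pm+8|\omega_\pm|^2/a_\pm\big).
\]
Adding the two inequalities of the lemma yields
\[
 \Box W+\tfrac54|\nabla W|^2/q\le44|A|^2\min\{q,50|A|\}\one_{\{25|A|>K\}}\le qV_K ,
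\]
where we used $q\ge k$. It remains to note that $\Box\log W=\Box W/q+|\nabla W|^2/q^2$ at $X$.
\end{proof}

\subsection{The integrated inequality}

\begin{lemma}\label{lem:prop}
Let $\psi$ be a barrier on $M^s$, let $K>0$, and let $0<\beta\le\frac14$. Then
\[
 \mm\big(s+\ell,\,2\cdot4^{1/\beta}e^{-\ell/2}K\big)\le\big(16\,\mm(s,K)\big)^{(1+e^\ell)/2}
 +4\beta\int_{-1}^{-\theta}\!\!\int_{\{\psi\le1\}}V_K\dd\gamma_t\,dt+4\int\psi\dd\gamma_{-\theta}.
\]
\end{lemma}

\begin{proof}
The function $f=1-(2K/q_K)^\beta$ takes values in $[0,1)$ and vanishes where $k\le K$. In the sense of Proposition~\ref{prop:key},
\[
 \Box f=\beta(1-f)\big(\Box\log q_K+\beta|\nabla\log q_K|^2\big)\le\beta V_K .
\]
Choose a smooth $g\ge V_K\one_{\{\psi\le1\}}$. Let $u_1$ solve $\Box u_1=0$ with smooth initial data greater than $f(\cdot,-1)$. Let $u_2\ge0$ solve $\Box u_2=g$ with zero initial data.

We claim that $f\le u_1+\beta u_2+\psi$. If not, then for small $\epsilon>0$ the function
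\[
 f-u_1-\beta u_2-\psi-\epsilon(t+1)
\]
has a positive maximum at a time $t>-1$. There $\psi<1$, because $f<1$. Replacing $f$ by its smooth lower support function at that point gives $0\le\beta V_K-\beta g-\epsilon<0$. This contradiction proves the claim.

Where $k>2\cdot4^{1/\beta}K$ we have $f>\frac34$, so one of $u_1,\beta u_2,\psi$ exceeds $\frac14$. We apply Chebyshev's inequality to each of them at time $-\theta$. For $u_1$ we use Lemma~\ref{lem:hyper}. For $u_2$ we use $\int u_2\dd\gamma_{-\theta}\le\iint g\dd\gamma_t\,dt$, which follows from \eqref{eq:huisken}.

Now let the initial data of $u_1$ decrease to $f(\cdot,-1)$, whose squared $L^2(\gamma)$ norm is at most $\mm(s,K)$. Let $g$ decrease to the bounded upper semicontinuous function $V_K\one_{\{\psi\le1\}}$. Normalizing the slice at time $-\theta$ multiplies $k$ by $e^{-\ell/2}$, and the lemma follows.
\end{proof}

\section{Proof of multiplicity one}\label{sec:proof}

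\subsection{A criterion, and the case of small concentration}

\begin{proposition}\label{prop:criterion}
Suppose that for every integer $\ell\ge1$ and every $\delta>0$ there is $K$ such that, for all large $s$, the flow $M^s$ has a barrier $\psi$ of mass at most $\delta$ with
\begin{equation}\label{eq:criterion}
 \int_{-1}^{-\theta}\int_{\{\psi\le1\}}V_K\dd\gamma_t\,dt\le\frac{\ell}{2000}.
\end{equation}
Then every tangent flow at $(x_0,T)$ has multiplicity one.
\end{proposition}

\begin{proof}
Note that \eqref{eq:criterion} persists when $K$ is increased. First take $\ell=13$, $\delta=2^{-10}$ and $\beta=\frac14$, so that $2\cdot4^{1/\beta}e^{-\ell/2}<1$. Lemma~\ref{lem:prop} provides $s_0$ and $K_0$ such that, for $s\ge s_0$ and $K\ge K_0$,
\[
 \mm(s,K)\le\tfrac1{32}\quad\Longrightarrow\quad
 \mm(s+13,K)\le2^{-(1+e^{13})/2}+\tfrac{13}{2000}+2^{-8}<\tfrac1{32}.
\]
The function $k$ is bounded on the slices $\widehat M_s$ with $s_0\le s\le s_0+13$, say by $K_1\ge K_0$. By induction, $\mm(s,K_1)\le\frac1{32}$ for all $s\ge s_0$.

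Now let $\delta>0$ be arbitrary. Choose $\ell$ with $2^{-(1+e^\ell)/2}\le\delta$, then $K\ge K_1$ as in the hypothesis, and put $\beta=\min\{\frac14,\delta/\ell\}$. Lemma~\ref{lem:prop} gives
\[
 \mm\big(s+\ell,\,2\cdot4^{1/\beta}e^{-\ell/2}K\big)\le6\delta
\]
for all large $s$. Hence Lemma~\ref{lem:detect} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
Take $\psi=\psi_*/N$, with $N$ so large that its mass is at most $\delta$. In normalized coordinates the integrand of \eqref{eq:criterion} is at most $44|A|^2$. It is supported where $|x|\le e^{\ell/2}\sqrt N$ and $|A|\ge e^{-\ell/2}K/25$. For large $K$, and then for large $s$, the integral is therefore less than $44\cdot10^{-5}\ell<\ell/2000$.
\end{proof}

\subsection{Persistence of curvature}

\begin{lemma}\label{lem:persist}
For $\varepsilon>0$ there is $c_2=c_2(n,E,\varepsilon)>0$ with the following property. Let $X=(x,t)$ be a point of the flow with $|A|(X)\ge\varepsilon k(X)$ and $\Theta_X(r)=1+\varepsilon_1$. Let $R\ge1/c_2$. Suppose that the flow is defined on $[t-4R^2r^2,t]$ and that
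\[
 \iint_{P^-(X,2Rr)}|\HH|^2\dd\mu\,dt\le c_2R^{-2}r^n .
\]
Then for every $u\in[t-R^2r^2,t]$ there is $x'\in M_u\cap B_r(x)$ with
\[
 |A|(x',u)\ge c_2/r,\qquad \Theta_{(x',u)}(r)\le1+2\varepsilon_1 .
\]
\end{lemma}

\begin{proof}
Take counterexamples with $c_2=1/j$, normalized so that $X=(0,0)$, $r=1$ and $\nu(X)$ is fixed. Let $u_j$ be the times at which the conclusion fails. For $\phi\in C^1_c(\R^{n+1})$,
\[
 \frac d{dt}\int\phi\dd\mu_t=\int\big(\langle D\phi,\HH\rangle-\phi|\HH|^2\big)\dd\mu_t .
\]
By Cauchy--Schwarz, the oscillation of $\int\phi\dd\mu_t$ on $(-4R_j^2,0]$ is $O(j^{-1/2})$. After passing to a subsequence, the slices at any choice of times in these intervals converge to one measure $\mu_\infty$. Choosing times at which $\int_{B_{2R_j}}|\HH|^2\to0$ and applying Allard's compactness theorem \cite{Simon}, we see that $\mu_\infty$ is the weight of a stationary integral varifold. Its Gaussian area with center $0$ and scale $1$ is $1+\varepsilon_1$.

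By Lemma~\ref{lem:white}, the time zero slices converge near $0$, in $C^2$ and with one sheet, to a graph $\Sigma$ through $0$. So there are points $x_j\to0$ on the slices at time $u_j$, and $\Theta_{(x_j,u_j)}(1)\to1+\varepsilon_1$. Lemma~\ref{lem:white} shows that these slices also converge to $\Sigma$ in $C^2$ near $0$. The conclusion fails at $x_j$, so $|A|(x_j,u_j)\to0$. Thus $A_\Sigma(0)=0$.

It follows that $k(X)\le|A|(X)/\varepsilon\to0$. By \eqref{eq:balls}, $\mu_\infty$ is supported in a hyperplane through $0$. By the constancy theorem \cite{Simon} it is an integer multiple of that hyperplane. Its Gaussian area is then an integer, a contradiction.
\end{proof}

\subsection{Necks in $\R^4$}
In this subsection $M\subset\R^4$ is a closed embedded hypersurface and $0<\kappa\le\frac1{16}$. We call $B_\rho(x)$ a \emph{$\kappa$-neck} if there is a ball $B=B_\sigma(y)$ with these properties:
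\begin{itemize}
\item $|y-x|\le\kappa\rho$, $\ \kappa\rho\le\sigma\le2\kappa\rho$, and $\partial B$ is transverse to $M$;
\item some component of $M\cap B$ has two distinct boundary components $\Sigma'$ and $\Sigma''$;
\item for each of $\Sigma'$ and $\Sigma''$, the component of $M\cap B_\rho(x)\setminus B$ containing it has area at least $\rho^3/128$ outside $B_{2\sigma}(y)$.
\end{itemize}

\begin{lemma}\label{lem:neck}
There is $\delta_0=\delta_0(E,c_2,\kappa)>0$ with the following property. Let $r\le\delta_0\rho$. Suppose that some $x'\in M\cap B_r(x)$ satisfies $|A|(x')\ge c_2/r$, and that the conclusion of Lemma~\ref{lem:white} holds at $x'$ at scale $r$. If
\begin{equation}\label{eq:neckhyp}
 \frac1\rho\int_{M\cap B_\rho(x)}\Big(|A|^2+\frac{|(z-x)^\perp|^2}{\rho^4}\Big)d\mu(z)\le\delta_0,\qquad
 \int_{M\cap B_\rho(x)}|\HH|\dd\mu\le\delta_0r^2,
\end{equation}
then $B_\rho(x)$ is a $\kappa$-neck.
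\end{lemma}

\begin{proof}
Consider a sequence satisfying the hypotheses with $\delta_0\to0$. We show that the conclusion holds eventually. Normalize so that $x=0$ and $\kappa\rho=1$. Then $r\to0$, and $\int_{M\cap B_3}(|A|^2+|z^\perp|^2)\le h^2$ for some positive $h\to0$.

\emph{Choice of the sphere.} Let $y\in B_h$, let $z\in M$ with $1\le|z-y|\le2$, and let $\alpha$ be the angle between $\nu(z)$ and $z-y$. Then $|\cos\alpha|\le|z^\perp|+h$. Also $2\sin\alpha$ is at least the distance from $y$ to the normal line at $z$. The reciprocal of the distance to a line has average at most $C/h$ on $B_h\subset\R^4$. So the average over $y\in B_h$ of
\[
 \int_{M\cap\{1\le|z-y|\le2\}}\frac{|A|^2+\cos^2\alpha}{\sin\alpha}\dd\mu
\]
is at most $Ch$. By the coarea formula and Sard's theorem, there are $y\in B_h$ and $\sigma\in[1,2]$ such that the intersection $\Sigma=M\cap\partial B_\sigma(y)$ is transverse and
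\[
 \int_\Sigma\frac{|A|^2+\cos^2\alpha}{\sin^2\alpha}\le Ch .
\]
The second fundamental form of $\Sigma$ in the sphere $\partial B_\sigma(y)$ has norm at most $(|A|+2|\cos\alpha|)/\sin\alpha$. So it tends to zero in $L^2$.

Let $\Sigma'$ be any component of $\Sigma$. The Gauss equation and the Gauss--Bonnet theorem give $|\Sigma'|\le4\pi\sigma^2+o(1)$. Willmore's inequality $\int|\HH_{\Sigma'}|^2\ge16\pi$ for closed surfaces in $\R^4$ gives the reverse bound. Thus
\begin{equation}\label{eq:spheres}
 |\Sigma'|=4\pi\sigma^2+o(1),\qquad \int_{\Sigma'}\sin\alpha=4\pi\sigma^2+o(1).
\end{equation}

\emph{Two boundary components.} Let $B=B_\sigma(y)$, and let $\mathcal C$ be the component of $M\cap B$ containing $x'$. Suppose that along a subsequence $\partial\mathcal C$ has at most one component. The divergence theorem for the field $z-y$ gives
\[
 3|\mathcal C|\le\sigma|\partial\mathcal C|+\sigma\int_{\mathcal C}|\HH|\le3\omega_3\sigma^3+o(1).
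\]
Fix a small $\lambda>0$. Apply the monotonicity formula \cite{Simon} to $\mathcal C$, with center $x'$ and radii $\lambda r$ and $\sigma'=\sigma-h-r$. Its error term is at most $(\lambda r)^{-2}\int_{\mathcal C}|\HH|=o(1)$. Hence
\[
 \int_{\mathcal C\cap B_{\sigma'}(x')\setminus B_{\lambda r}(x')}\frac{|(z-x')^\perp|^2}{|z-x'|^5}\dd\mu
 \le\omega_3-\frac{|\mathcal C\cap B_{\lambda r}(x')|}{(\lambda r)^3}+o(1).
\]
Near the origin, a subsequence of $r^{-1}(M-x')$ converges in $C^2$ to a graph with $|A|(0)\ge c_2$. Pass to the limit in the last inequality and then let $\lambda\to0$. This shows that $z^\perp=0$ on the limit graph near $0$. So the graph is a $C^2$ cone there, and hence flat, a contradiction.

\emph{The area bound.} Let $\Omega$ be a component of $M\cap B_\rho\setminus B$ containing a component $\Sigma'$ of $\Sigma$. Put $Y=\chi(|z-y|)(z-y)/|z-y|^3$, where $\chi=1$ on $[0,\rho/4]$, $\chi=0$ on $[\rho/2,\infty)$, and $-8/\rho\le\chi'\le0$. Then
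\[
 \operatorname{div}_MY\ge-128\rho^{-3}\one_{\{|z-y|\ge\rho/4\}} .
\]
The divergence theorem on $\Omega$, together with \eqref{eq:spheres}, gives
\[
 128\rho^{-3}\,|\Omega\setminus B_{\rho/4}(y)|\ge\sigma^{-2}\int_{\Sigma'}\sin\alpha-\int_\Omega|\HH|\ge1 .
\]
Since $2\sigma\le\rho/4$, this is the required bound.
\end{proof}

\begin{lemma}\label{lem:count}
For every $R_0$ there are $\kappa$ and $C$, depending only on $E$ and $R_0$, with the following property. Let $b=\dim H_1(M;\mathbb Z_2)$. Every finite family of disjoint $\kappa$-necks $B_{\rho_i}(x_i)\subset B_{R_0}$ satisfies
\[
 \sum_i\rho_i\le C\int_M|\Res|^2\dd\gamma+C(b+1)\max_i\rho_i .
\]
\end{lemma}

\begin{proof}
Let $B_i=B_{\sigma_i}(y_i)$, $\Sigma_i'$ and $\Sigma_i''$ be as in the definition. Form a graph whose vertices are the components of $M\setminus\bigcup_iB_i$. For each $i$, join the vertices containing $\Sigma_i'$ and $\Sigma_i''$ by an edge.

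A cycle of this graph determines a $1$-cycle in $M$ that crosses $\Sigma_i'$ an odd number of times exactly when it uses the edge $i$. So the mod $2$ cycle space of the graph has dimension at most $b$. After discarding at most $b$ edges we have a forest. Choose a root in each tree, and assign to each remaining edge $i$ its endpoint $\Omega_i$ farther from the root. The components $\Omega_i$ are distinct.

For a Lipschitz function $f$ on $M$ put $w=(4\pi)^{-3/4}e^{-|x|^2/8}f$. Integration by parts gives
\[
 \int\big(|\nabla f|^2+\tfrac14|\Res|^2f^2\big)\dd\gamma
 =\int\Big(|\nabla w|^2+\tfrac14|\HH|^2w^2+\frac{|x|^2-12}{16}w^2\Big)d\mu .
\]
We combine this with the Michael--Simon inequality $\|w\|_6^2\le C\int(|\nabla w|^2+|\HH|^2w^2)\dd\mu$ \cite{MS}, and with H\"older's inequality on $B_4$. We obtain an absolute constant $a_0>0$ such that
\begin{equation}\label{eq:sobolev}
 \|w\|_6^2\le C\int\big(|\nabla f|^2+|\Res|^2f^2\big)\dd\gamma\qquad\text{if }\mu(B_4\cap\{f\ne0\})\le a_0 .
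\end{equation}
Discard also the indices with $\mu(\Omega_i\cap B_4)>a_0$. There are at most $C(E)$ of them.

Let $f$ vanish on every $B_i$, equal one outside $\bigcup_iB_{2\sigma_i}(y_i)$, and satisfy $|\nabla f|\le1/\sigma_i$ on $B_{2\sigma_i}(y_i)$. Then $\int|\nabla f|^2\dd\gamma\le C(E)\kappa\sum_i\rho_i$. Apply \eqref{eq:sobolev} to $f\one_{\Omega_i}$ for each remaining $i$. By the area bound in the definition of a neck, the left side is at least $c(R_0)\rho_i$. Summing, and restoring the discarded indices, we get
\[
 \sum_i\rho_i\le C\kappa\sum_i\rho_i+C\int|\Res|^2\dd\gamma+C(b+1)\max_i\rho_i ,
\]
where $C=C(E,R_0)$. Choose $\kappa\le1/2C$.
\end{proof}

\subsection{Invariant flows}
Assume the hypothesis of Theorem~\ref{thm:sym}. By uniqueness, every $M_t$ is $G$-invariant. For $a_i\ge2$, let $d_i$ be the distance to the axis $\{x^{(i)}=0\}$, where $x^{(i)}\in\R^{a_i}$ is the $i$th block of $x$. Let $d=\min_id_i$, with $d=\infty$ if there is no such axis. We use the same notation for the translated and dilated axes of $M^s$.

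\begin{lemma}\label{lem:sym}
There is $C$, depending only on $M_0$, such that on every slice
\begin{align}
 \int_{B_r(y)}|A|^2\dd\mu&\le C\int_{B_{4r}(y)}|\HH|^2\dd\mu+Cr^{n-2}&&\text{if }16r\le d(y),\label{eq:symupper}\\
 r^{2-n}\int_{B_r(y)}|A|^2\dd\mu&\le C\rho^{2-n}\int_{B_\rho(y)}|A|^2\dd\mu&&\text{if }2r\le\rho\le d(y)/4 .\label{eq:symlower}
\end{align}
\end{lemma}

\begin{proof}
Let $\Pi\cong\R^3$ be spanned by one unit vector from each block. We may assume that $y\in\Pi$. At a point of $M_t\cap\Pi$, the normal $\nu$ is orthogonal to the orbit and is fixed by the isotropy group. So $\nu\in\Pi$. Hence the sets $\Sigma_t=M_t\cap\Pi$ form an isotopy of closed surfaces in $\Pi$, of constant total genus $g$. The principal curvatures of $M_t$ along $\Sigma_t$ are those of $\Sigma_t$, together with $n-2$ numbers of size at most $1/d$.

Let $f\ge0$ be invariant and let $4r\le d(y)$. Polar coordinates in the blocks give
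\begin{equation}\label{eq:orbit}
 C_n^{-1}r^{n-2}\int_{\Sigma_t\cap B_{r/2}(y)}f\le\int_{M_t\cap B_r(y)}f\le C_nr^{n-2}\int_{\Sigma_t\cap B_r(y)}f .
\end{equation}
This proves \eqref{eq:symlower}. Ilmanen's local Gauss--Bonnet estimate \cite[Theorem~3]{Ilmanen} gives
\[
 \int_{\Sigma_t\cap B_r(y)}|A_{\Sigma_t}|^2\le C\int_{\Sigma_t\cap B_{2r}(y)}\big(|\HH_{\Sigma_t}|^2+r^{-2}\big)+Cg .
\]
Applying \eqref{eq:orbit} to both sides and using the area bound proves \eqref{eq:symupper}.
\end{proof}

\subsection{The capacity estimate and the conclusion}

\begin{proof}[Proof of Theorems~\ref{thm:main}(ii) and~\ref{thm:sym}]
Fix $\ell$ and $\delta$. We construct the barrier required by Proposition~\ref{prop:criterion}. The parameters are chosen in the order $N$, $\varepsilon$, $J$, $R$, $\eta$, $K$, and finally $s$ is taken large.

\emph{Step 1. A region of bounded $L^2$ curvature.} For Theorem~\ref{thm:main}(ii), put $\psi_0=\psi_*/N$ and $d=\infty$. For Theorem~\ref{thm:sym}, put
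\[
 \psi_0=N^{-1}\Big(\psi_*+\sum_i\big(d_i^2+2n(t+1)-\log d_i\big)\Big),
\]
where the sum is over the axes that contain $x_0$. The other axes leave every compact set as $s\to\infty$.

Each summand is positive. Since an invariant hypersurface is tangent to the orbits,
\[
 \Box(-\log d_i)=\frac{a_i-1-|\nabla d_i|^2}{d_i^2}\ge0,\qquad \Box d_i^2\ge-2n .
\]
So $\psi_0$ is a barrier. The axes have dimension at most $n-1$. The area bound therefore gives $\mu_t(\{d_i<r\}\cap B_1(y))\le Cr$ for $r\le1$, and the mass of $\psi_0$ is at most $C/N$.

In both cases fix $N$ so that the mass of $\psi_0$ is at most $\delta/4$. For large $s$, on $\{\psi_0\le1\}$ we have $|x|\le\sqrt N$ and $d\ge e^{-N}$. Let
\[
 \mathcal O=\{|x|<\sqrt N+1,\ d>e^{-N}/2\}\times[-2,-\theta].
\]
There is $\Lambda$ such that $\iint_{\mathcal O}|A|^2\dd\mu\,dt\le\Lambda$ for all large $s$. In the first case this is the hypothesis. In the second it follows from \eqref{eq:symupper}, \eqref{eq:drop} and the inequality
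\begin{equation}\label{eq:H}
 |\HH|^2\le2|\Res|^2+|x|^2/2t^2 .
\end{equation}

Let
\[
 \mathcal B=\{\psi_0\le1,\ |A|\ge K/25,\ |A|\ge\varepsilon k\}.
\]
On $\{\psi_0\le1\}\setminus\mathcal B$ we have $V_K\le2200\,\varepsilon|A|^2$. Fix $\varepsilon$ so small that the integral of $V_K\dd\gamma_t\,dt$ over this set is at most $\ell/2000$. It now suffices to find a barrier of mass at most $3\delta/4$ that exceeds one on $\mathcal B$, and to add it to $\psi_0$.

By Lemma~\ref{lem:white} and continuity of $\Theta_X$, each $X=(x,t)\in\mathcal B$ has a scale $r=r(X)\le C/K$ with $\Theta_X(r)=1+\varepsilon_1$. Since $M^s$ is smooth and compact, these scales have a positive lower bound $\iota$ for each $s$. We use this $\iota$ in the definition of $\Gamma$. For large $K$ the cylinders $P^-(X,2Rr)$ lie in $\mathcal O$. Put
\[
 I(X)=\int_r^{Rr}\rho^{1-n}\int_{M^s_{t-\rho^2}\cap B_\rho(x)}|A|^2\dd\mu\,d\rho .
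\]
Divide $\mathcal B$ into three sets:
\begin{itemize}
\item $\mathcal B_1$ consists of the points with $I(X)>J$;
\item $\mathcal B_2$ consists of the other points with $\iint_{P^-(X,2Rr)}|\HH|^2>\eta r^n$;
\item $\mathcal B_3$ consists of the remaining points.
\end{itemize}
We require $R\ge1/c_2$ and $\eta\le c_2R^{-2}$, so that Lemma~\ref{lem:persist} applies on $\mathcal B_3$.

\emph{Step 2. The set $\mathcal B_1$.} The potential
\[
 U(x,t)=\iint_{\mathcal O}\Gamma(x-y,t-u)|A|^2(y,u)\dd\mu_u(y)\,du
\]
is a barrier of mass at most $C\Lambda$. On $\mathcal B$ it satisfies $U\ge c_nI$. Fix $J$ so that $U/(c_nJ)$ has mass at most $\delta/4$. This barrier exceeds one on $\mathcal B_1$.

\emph{Step 3. The set $\mathcal B_2$.} For $X\in\mathcal B_2$ put $\rho=2Rr$. The last term in \eqref{eq:H} contributes at most $C\rho^{n+2}$ to the integral over $P^-(X,\rho)$. So, for $K$ large in terms of $R$ and $\eta$,
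\[
 \iint_{P^-(X,\rho)}|\Res|^2\dd\mu\,dt\ge\tfrac14\eta(2R)^{-n}\rho^n .
\]
Vitali's lemma gives finitely many disjoint cylinders $P(X_i,\rho_i)$ of this kind whose fivefold enlargements cover $\mathcal B_2$. Then
\[
 \sum_i\rho_i^n\le C(N,\theta,R,\eta)\,\mathcal D(s).
\]
For large $s$, \eqref{eq:drop} and \eqref{eq:cover} give a barrier of mass at most $\delta/4$ that exceeds one on $\mathcal B_2$.

\emph{Step 4. The set $\mathcal B_3$ in Theorem~\ref{thm:sym}.} Let $X\in\mathcal B_3$. By Lemmas~\ref{lem:persist} and~\ref{lem:white},
\[
 \int_{M^s_u\cap B_{2r}(x)}|A|^2\dd\mu\ge cr^{n-2}\qquad\text{for all }u\in[t-R^2r^2,t],
\]
where $c=c(n,E,\varepsilon)>0$. Then \eqref{eq:symlower} gives $I(X)\ge c'\log(R/4)$, with $c'>0$ independent of $R$. For large $R$ this exceeds $J$, so $\mathcal B_3$ is empty.

\emph{Step 5. The set $\mathcal B_3$ in Theorem~\ref{thm:main}(ii).} Take $\kappa$ from Lemma~\ref{lem:count} with $R_0=(\sqrt N+1)/\sqrt\theta$, and take $\delta_0$ from Lemma~\ref{lem:neck}. Let $X\in\mathcal B_3$. Let $e(\rho)$ be the left side of the first inequality in \eqref{eq:neckhyp}, evaluated on the slice at time $t-\rho^2$. Huisken's formula centered at $X$ gives
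\[
 \int_r^{Rr}\rho^{-2}\int_{M^s_{t-\rho^2}\cap B_\rho(x)}\Big|\HH+\frac{(z-x)^\perp}{2\rho^2}\Big|^2\dd\mu\,d\rho\le CE .
\]
Since $I(X)\le J$ and $X\notin\mathcal B_2$, it follows that $\int_r^{Rr}e(\rho)\,d\rho/\rho\le J+C(E)$. So there is $\rho_X\in[\sqrt R\,r,Rr/2]$ with
\[
 \int_{\rho_X}^{2\rho_X}e(\rho)\,\frac{d\rho}\rho\le\frac{C(J+C(E))}{\log R}.
\]

Take $\rho=\rho_X$ in \eqref{eq:neckhyp}, and average over the times $u\in[t-4\rho_X^2,t-\rho_X^2]$. The average of the first left side is at most $C(J+C(E))/\log R$. By Cauchy--Schwarz, the average of the second is at most $C(R\eta)^{1/2}r^2$. Choose $R\ge\delta_0^{-2}$ large, and then $\eta$ small. Both inequalities in \eqref{eq:neckhyp} then hold on a set $\mathcal T_X$ of these times of measure at least $\rho_X^2$. By Lemmas~\ref{lem:persist} and~\ref{lem:neck}, $B_{\rho_X}(x)$ is a $\kappa$-neck of $M^s_u$ for every $u\in\mathcal T_X$.

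Choose finitely many disjoint cylinders $P(X_i,2\rho_i)$, with $\rho_i=\rho_{X_i}$, whose fivefold enlargements cover $\mathcal B_3$. At each time $u$, the balls $B_{\rho_i}(x_i)$ with $u\in\mathcal T_{X_i}$ are disjoint $\kappa$-necks. The number $b=\dim H_1(M;\mathbb Z_2)$ does not depend on time. Apply Lemma~\ref{lem:count} to each normalized slice and integrate in $u$. This gives
\[
 \sum_i\rho_i^3\le\int_{-2}^{-\theta}\sum_{i:\,u\in\mathcal T_{X_i}}\rho_i\,du
 \le C(E,N,\theta)\Big(\mathcal D(s)+\frac{(b+1)R}K\Big).
\]
For large $K$, and then for large $s$, \eqref{eq:cover} gives a barrier of mass at most $\delta/4$ that exceeds one on $\mathcal B_3$.

The sum of the barriers constructed above satisfies the hypothesis of Proposition~\ref{prop:criterion}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Under (a), the integrals of $|A|^p$ over $B_R$ on late normalized unit intervals are uniformly bounded. If $p>2$, the inequality $|A|^2\one_{\{|A|>K\}}\le K^{2-p}|A|^p$ gives $\EE=0$. If $p=2$ and $n=3$, Theorem~\ref{thm:main}(ii) applies.

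Under (b), the Gauss equation and \eqref{eq:H} give $|A|^2\le C|\Res|^2+C(R)$ on $\widehat M_s\cap B_R$. For large $K$ we therefore have $|A|^2\le2C|\Res|^2$ on $\{|A|>K\}\cap B_R$. By \eqref{eq:drop}, $\EE=0$.

Finally, suppose that all tangent flows at $(x_0,T)$ are smooth and have multiplicity one. Let $s_j\to\infty$, let $x_j\in\widehat M_{s_j}\cap B_R$, and pass to a subsequence along which both $M^{s_j}$ and $x_j$ converge. The limit flow has Gaussian density at most one at negative times. So $\Theta_{(x_j,-1)}(r)\le1+2\varepsilon_1$ for some fixed $r>0$ and all large $j$. By Lemma~\ref{lem:white}, $|A|(x_j)$ is bounded. Hence $|A|$ is bounded on $\widehat M_s\cap B_R$ for large $s$, and $\EE=0$. Together with Theorem~\ref{thm:main}(i), this proves the last assertion.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Andrews} B. Andrews, \emph{Noncollapsing in mean-convex mean curvature flow}, Geom. Topol. 16 (2012), 1413--1418.
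\bibitem{ALM} B. Andrews, M. Langford and J. McCoy, \emph{Non-collapsing in fully non-linear curvature flows}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 30 (2013), 23--32.
\bibitem{BK} R. Bamler and B. Kleiner, \emph{On the multiplicity one conjecture for mean curvature flows of surfaces}, arXiv:2312.02106.
\bibitem{Brendle15} S. Brendle, \emph{A sharp bound for the inscribed radius under mean curvature flow}, Invent. Math. 202 (2015), 217--237.
\bibitem{Brendle22} S. Brendle, \emph{The logarithmic Sobolev inequality for a submanifold in Euclidean space}, Comm. Pure Appl. Math. 75 (2022), 449--454; arXiv:1908.10360.
\bibitem{Ecker} K. Ecker, \emph{Logarithmic Sobolev inequalities on submanifolds of Euclidean space}, J. Reine Angew. Math. 522 (2000), 105--118.
\bibitem{Gross} L. Gross, \emph{Logarithmic Sobolev inequalities}, Amer. J. Math. 97 (1975), 1061--1083.
\bibitem{HW1} Y. Han and Z. Wang, \emph{Singularities of mean curvature flow with bounded total curvature I: Tangent flow}, arXiv:2610.18197.
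\bibitem{HW2} Y. Han and Z. Wang, \emph{Singularities of mean curvature flow with bounded total curvature II: Multiplicity one}, arXiv:2611.29956.
\bibitem{Huisken} G. Huisken, \emph{Asymptotic behavior for singularities of the mean curvature flow}, J. Differential Geom. 31 (1990), 285--299.
\bibitem{Ilmanen} T. Ilmanen, \emph{Singularities of mean curvature flow of surfaces}, preprint (1995), arXiv:2601.21133.
\bibitem{LW} H. Li and B. Wang, \emph{The extension problem of the mean curvature flow (I)}, Invent. Math. 218 (2019), 721--777.
\bibitem{Mantegazza} C. Mantegazza, \emph{Lecture notes on mean curvature flow}, Progr. Math. 290, Birkh\"auser, 2011.
\bibitem{MS} J. Michael and L. Simon, \emph{Sobolev and mean-value inequalities on generalized submanifolds of $\R^n$}, Comm. Pure Appl. Math. 26 (1973), 361--379.
\bibitem{Simon} L. Simon, \emph{Lectures on geometric measure theory}, Australian National University, 1983.
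\bibitem{SWX} A. Sun, Z. Wang and J. Xue, \emph{Multiplicity one for mean curvature flow of surfaces at the first singular time}, arXiv:2612.16874.
\bibitem{White03} B. White, \emph{The nature of singularities in mean curvature flow of mean-convex sets}, J. Amer. Math. Soc. 16 (2003), 123--138.
\bibitem{White05} B. White, \emph{A local regularity theorem for mean curvature flow}, Ann. of Math. 161 (2005), 1487--1519.
\end{thebibliography}

\end{document}
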